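\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Exc}{Exc}
\numberwithin{equation}{section}

\begin{document}

\title{The cost of localizing optimal shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

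\begin{abstract}
Aldroubi, Cabrelli, Hardin and Molter found the shift-invariant space with $n$ generators that best fits a finite set of data in $L^2(\R^d)$. Their construction gives no control on the decay of the generators. We determine how well localized stable generators can be, for generic compactly supported data, every $d\ge2$ and every $n$. If the fitting error may exceed its minimum by $\eps$, then the least possible second moment of the generators is
\[
\Big(\frac{\LL}{4\pi}+o(1)\Big)\log\frac1\eps .
\]
Here $\LL$ is the least area of a codimension two surface in the frequency torus that is bounded by the crossings of the $n$-th and $(n+1)$-st eigenvalues of the Gramian and represents the first Chern class of the optimal fibers. The optimal space itself has $n$ stable generators with finite second moment if and only if $\LL=0$, and otherwise we find the sharp rate at which the moment diverges. One additional generator always removes the obstruction.
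\end{abstract}

\maketitle

\section{Introduction}

A finite set $\Phi=\{\varphi_1,\dots,\varphi_n\}\subset L^2(\R^d)$ generates the shift-invariant space
\[
\mathcal S(\Phi)=\overline{\operatorname{span}}\{\varphi_i(\cdot-k):\ 1\le i\le n,\ k\in\Z^d\}.
\]
Spaces of this kind are standard models for signals, images and volumes. Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM} proposed to fit the model to observations $\F=\{f_1,\dots,f_m\}$. They proved that the minimum
\[
\mathcal E(\F,n)=\min_{\Phi=\{\varphi_1,\dots,\varphi_n\}}\ \sum_{i=1}^m\|f_i-P_{\mathcal S(\Phi)}f_i\|^2
\]
is attained, and constructed a minimizer whose translates form a Parseval frame.

One of their aims was a model with which one can compute. This requires generators that are concentrated in space, so that each coefficient depends mainly on a small part of the signal. The generators in \cite{ACHM} are assembled from measurable eigenvectors, and they can decay slowly even when the data have compact support. It is then natural to ask for better generators, if necessary at the price of a slightly worse fit.

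Call $\Phi$ \emph{stable} if its integer translates form a frame for $\mathcal S(\Phi)$ with lower frame bound at least $1$. Parseval frames and orthonormal bases qualify, and so does any frame after multiplication by a constant. Define the \emph{spread} and the \emph{excess error} of $\Phi$ by
\[
\Omega(\Phi)=\sum_{i}\int_{\R^d}|x|^2|\varphi_i(x)|^2dx,\qquad
\Exc(\Phi)=\sum_{i=1}^m\|f_i-P_{\mathcal S(\Phi)}f_i\|^2-\mathcal E(\F,n).
\]

\begin{problem}\label{P1}
Given compactly supported data $\F$, an integer $n\ge1$ and a tolerance $\eps\ge0$, determine
\[
\Omega_*(\eps)=\inf\{\Omega(\Phi):\ \Phi=\{\varphi_1,\dots,\varphi_n\}\text{ stable},\ \Exc(\Phi)\le\eps\}.
\]
\end{problem}

The spread couples neighboring frequencies, so Problem \ref{P1} cannot be solved one frequency at a time. We show that its leading behavior as $\eps\to0$ is governed by a Plateau problem in the frequency torus.

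The theorem of \cite{ACHM} has been extended to spaces with extra invariance \cite{AKTW,CM}, to other groups \cite{BCHM1}, to smooth generators \cite{BCHM2} and to sampled data \cite{JR}. These works do not address Problem \ref{P1}. Theorems of Balian--Low type \cite{ASW,HNP} show that extra invariance is incompatible with good decay. The obstruction studied here needs no extra invariance.

The closest results concern Wannier functions, which are orthonormal generators of spectral subspaces of periodic operators. Thouless \cite{Th} observed that a nonzero Chern number prevents their localization. Monaco, Panati, Pisante and Teufel \cite{MPPT} proved, for $d\le3$ and in the presence of a spectral gap, that finite spread is possible exactly when the Chern numbers vanish. For a single band in the plane, the logarithmic divergence caused by vortices has been studied in the physics literature \cite{GTB}. The use of additional generators to restore decay appears in \cite{Ku,CGLM}. The results below give the sharp constant for any number of generators and in any dimension, allow eigenvalue crossings, and let the space vary along with its generators.

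Our methods come from Ginzburg--Landau theory. We use the ball construction of Jerrard and Sandier \cite{Je,Sa}, the compactness theorem of Jerrard and Soner \cite{JS}, and ideas of Alberti, Baldo and Orlandi for prescribing singularities \cite{ABO1,ABO2}. Related limits are known for manifold-valued maps \cite{CO} and for smooth line bundles \cite{CDO}. When $d=3$, our constant is a version of the minimal connection of Brezis, Coron and Lieb \cite{BCL}. In Problem \ref{P1} the unknown is a frame in a bundle of rank $n$. This bundle is singular at the eigenvalue crossings, and the penalty for leaving it vanishes there.

\section{Main Theorems}

Throughout, $d\ge2$, $\T=\R^d/\Z^d$, $H=L^2([0,1)^d)$, and the data have compact support. For operators, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. The Zak transform
\[
Zf(\zo)=\sum_{k\in\Z^d}e^{-2\pi ik\cdot\zo}f(\cdot+k)\big|_{[0,1)^d}
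\]
is a unitary map from $L^2(\R^d)$ onto $L^2(\T,H)$. The $Zf_i$ are trigonometric polynomials with values in a finite dimensional subspace $H_0\subset H$. Put
\[
G(\zo)=\sum_{i=1}^m\langle\,\cdot\,,Zf_i(\zo)\rangle Zf_i(\zo).
\]
Its eigenvalues $\lambda_1(\zo)\ge\lambda_2(\zo)\ge\cdots$ are those of the Gramian of $\F$, followed by zeros. Let
\[
g=\lambda_n-\lambda_{n+1},\qquad W=\{g=0\},\qquad U=\T\setminus W .
\]
The crossing set $W$ is compact and subanalytic. For $\zo\in U$, let $P(\zo)$ be the spectral projection of $G(\zo)$ for the $n$ largest eigenvalues.

\begin{definition}
The pair $(\F,n)$ is \emph{nondegenerate} if $W$ is empty, or if $\dim W\le d-3$ and $g\ge c\,\dist(\cdot,W)$ for some $c>0$.
\end{definition}

Theorem \ref{generic} shows that this is the typical situation. It implies that the optimal space is unique and that the Chern form
\[
\gamma=\frac{i}{2\pi}\tr(P\,dP\wedge dP)
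\]
is integrable on $\T$. In the next definition, an integer rectifiable current can be pictured as an oriented surface with integer multiplicities. We write $\|S\|$ for its area measure, counted with multiplicity, and $\M(S)$ for its total mass.

\begin{definition}
A \emph{string} is an integer rectifiable $(d-2)$-current $S$ in $\T$, of finite mass, such that
\begin{equation}\label{string}
S(\eta)=\int_\T\gamma\wedge\eta\qquad\text{for every smooth closed $(d-2)$-form $\eta$ on $\T$.}
\end{equation}
\end{definition}

All strings have the same boundary, which is supported in $W$.

\begin{problem}\label{P2}
Determine $\LL=\LL(\F,n)=\inf\{\M(S): S\text{ is a string}\}$.
\end{problem}

The first theorem links the two problems. It also identifies the frequencies that account for the spread. These are described by the density
\[
e_\Phi(\zo)=\sum_{i}\sum_{k\in\Z^d}|\nabla\hat\varphi_i(\zo+k)|^2,\qquad \int_\T e_\Phi=4\pi^2\,\Omega(\Phi),
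\]
where $\hat\varphi(\zo)=\int\varphi(x)e^{-2\pi ix\cdot\zo}dx$.

\begin{theorem}\label{main}
Let $(\F,n)$ be nondegenerate. Then:
\begin{enumerate}
\item There is a string of mass $\LL$, and
\[
\lim_{\eps\to0}\frac{\Omega_*(\eps)}{\log(1/\eps)}=\frac{\LL}{4\pi}.
\]
The limit is the same if only generators with orthonormal translates are allowed.
\item Let $\eps_j\to0$, and let $\Phi_j$ be stable sets of $n$ generators with $\Exc(\Phi_j)\le\eps_j$ and $\Omega(\Phi_j)/\log(1/\eps_j)\to\LL/(4\pi)$. Along a subsequence, the measures $e_{\Phi_j}\,d\zo/\log(1/\eps_j)$ converge weakly to $\pi\|S\|$, where $S$ is a string of mass $\LL$.
\end{enumerate}
\end{theorem}

The second theorem concerns the optimal space itself. It uses the truncated spread $\Omega_R(\Phi)=\sum_i\int\min(|x|,R)^2|\varphi_i(x)|^2dx$.

\begin{theorem}\label{exact}
Let $(\F,n)$ be nondegenerate and let $V$ be the optimal space.
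\begin{enumerate}
\item Every stable set $\Phi$ of $n$ generators of $V$ satisfies
\[
\liminf_{R\to\infty}\frac{\Omega_R(\Phi)}{\log R}\ge\frac{\LL}{2\pi}.
\]
\item For each $\delta>0$ there is a set $\Phi$ of $n$ generators of $V$, with orthonormal translates, such that $\limsup_{R\to\infty}\Omega_R(\Phi)/\log R\le\LL/(2\pi)+\delta$.
\item $V$ has a stable set of $n$ generators with finite spread if and only if $\LL=0$.
\item $V$ always has $n+1$ generators with finite spread whose translates form a Parseval frame.
\end{enumerate}
\end{theorem}

The last theorem shows that nondegeneracy is generic, and computes $\LL$ for images and volumes.

\begin{theorem}\label{generic}
\
\begin{enumerate}
\item Fix a subspace $H_0\subset H$ of finite dimension $N$ and a finite nonempty set $\Lambda\subset\Z^d$. Let $\mathcal X$ be the span of the functions $h(\cdot-k)$, $h\in H_0$, $k\in\Lambda$. Suppose that $n<\min(m,N)$ and that $d<2(m-n+1)(N-n+1)$; the second condition is automatic for $d\le7$. Then $(\F,n)$ is nondegenerate for almost every $\F\in\mathcal X^m$.
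\item If $d=2$ and $(\F,n)$ is nondegenerate, then $\LL=|\int_\T\gamma|$.
\item If $d=3$ and $(\F,n)$ is nondegenerate, write the common boundary of the strings as $\sum_{a=1}^J(\delta_{p_a}-\delta_{q_a})$, and put $\Theta=(\int_\T\gamma\wedge d\zo_l)_{l=1}^3$. Then $\LL$ is the minimum of $\sum_{a=0}^J|v_a|$ over all permutations $\varrho$ and all $v_0,\dots,v_J\in\R^3$ with
\[
v_0\in\Z^3,\qquad v_a\in p_a-q_{\varrho(a)}+\Z^3\quad(a\ge1),\qquad \sum_{a=0}^Jv_a=\Theta .
\]
\end{enumerate}
\end{theorem}

The constant can be positive for very simple real data. Let $d=3$, $n=1$ and $z_l=e^{2\pi i\zo_l}$. Identify $\C^2$ with the span of two real orthonormal functions $h_1,h_2\in H$. Take the nine functions whose Zak transforms are
\begin{gather*}
(1,z_1),\quad(1,\bar z_1),\quad(1,z_2),\quad(1,-\bar z_2),\quad(0,2),\\
(1+z_2,0),\quad(0,1-z_2),\quad(1+z_3,0),\quad(0,1-z_3).
\end{gather*}
With $b=(\cos2\pi\zo_1,\ \sin2\pi\zo_2,\ \cos2\pi\zo_2+\cos2\pi\zo_3-1)$ we get
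\[
G=10I+2\begin{pmatrix}b_3&b_1-ib_2\\ b_1+ib_2&-b_3\end{pmatrix},\qquad g=4|b| .
\]
The map $b$ has four simple zeros $(\pm\frac14,0,\pm\frac14)$, so the data are nondegenerate. The section $Ph_2$ vanishes transversally on the two segments $\zo_1=\pm\frac14$, $\zo_2=0$, $|\zo_3|<\frac14$. These form a string by Lemma \ref{zeros}. The four endpoints are at mutual distance at least $\frac12$, so $\LL=1$. Hence $\Omega_*(\eps)\sim\frac1{4\pi}\log(1/\eps)$.

\begin{remarks}
\
\begin{itemize}
\item[(i)] When $\LL>0$, Theorem \ref{main} says that the least excess error available with spread at most $\Omega$ is $\exp(-(4\pi/\LL+o(1))\Omega)$.
\item[(ii)] The constant $1/(4\pi)$ depends on neither $n$ nor $d$. Higher Chern classes play no role.
\item[(iii)] Only the leading term of $\Omega_*$ is determined. Data with crossings of codimension one or two are not covered.
\end{itemize}
\end{remarks}

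\section{Preliminaries on Fibers and Frames}

From now on $(\F,n)$ is nondegenerate, except in the proof of Theorem \ref{generic}(1). The distance to the empty set is taken to be $1$. To a set $\Phi$ of $p$ generators we attach the operator $u_\Phi(\zo):\C^p\to H$ with columns $Z\varphi_i(\zo)$. The next lemma collects standard facts \cite{Bow,ACHM}, written in terms of the Zak transform.

\begin{lemma}\label{fibers}
The projection onto $\mathcal S(\Phi)$ acts on $Zf(\zo)$ as the projection onto the range of $u_\Phi(\zo)$. The translates of $\Phi$ are orthonormal if and only if $u_\Phi$ is an isometry a.e., and they form a Parseval frame if and only if $u_\Phi$ is a partial isometry a.e. If $\Phi$ is stable, the nonzero singular values of $u_\Phi$ are at least $1$ a.e. Finally, $\mathcal E(\F,n)=\sum_{l>n}\int_\T\lambda_l$.
\end{lemma}

Write $X^\circ$ for the partial isometry in the polar decomposition of $X$.

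\begin{lemma}\label{clip}
If all nonzero singular values of $X$ and $Y$ are at least $t>0$, then $|X^\circ-Y^\circ|\le|X-Y|/t$.
\end{lemma}

\begin{proof}
The nearest point map onto the closed convex set $\{\|X\|\le1\}$ is $1$-Lipschitz in the Hilbert--Schmidt norm. It replaces each singular value $s$ by $\min(s,1)$, so it sends $X/t$ to $X^\circ$ and $Y/t$ to $Y^\circ$.
\end{proof}

The projection $P$ is real analytic on $U$. First order perturbation theory gives
\begin{equation}\label{gradP}
|\nabla P|\le C/g\le C\dist(\cdot,W)^{-1},\qquad|\gamma|\le C\dist(\cdot,W)^{-2}.
\end{equation}
Since $\dim W\le d-3$, the function $\dist(\cdot,W)^{-1}$ lies in $L^2(\T)$. Closed sets of $\HH^{d-1}$-measure zero are removable for $H^1$, and we use this without further comment.

The ranges of $P$ form a bundle $E$ over $U$. Let $L=\bigwedge^nE$, viewed as a line bundle inside $U\times\bigwedge^nH_0$. For a section $s$ of $L$, or a complex function $s$, put $j(s)=\operatorname{Im}\langle ds,s\rangle$. A smooth local unit section $\sigma$ of $L$ and a function $v$ satisfy
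\begin{equation}\label{curv}
dj(\sigma)=-2\pi\gamma,\qquad j(v\sigma)=j(v)+|v|^2j(\sigma),\qquad dj(v)=2Jv,
\end{equation}
where $Jv=d\operatorname{Re}v\wedge d\operatorname{Im}v$. We identify a $k$-form $\mu$ with distribution coefficients with the $(d-k)$-current $\eta\mapsto\int\mu\wedge\eta$. Under this identification $d$ and $\partial$ agree up to sign. The facts (A1)--(A6) used below are stated in the Appendix.

\section{Proofs}

We first rewrite Problem \ref{P1} as a penalized Dirichlet problem on $\T$. We then study strings. The last two subsections extract a string from any well localized sequence of generators, and build generators from a given string.

\subsection{Reduction}

\begin{lemma}\label{reduction}
Let $\Phi$ be a stable set of $n$ generators and let $u=u_\Phi^\circ$. Then
\begin{equation}\label{exc}
\Exc(\Phi)=\int_\T\tr\big(G(P-uu^*)\big).
\end{equation}
If $\Omega(\Phi)<\infty$ and $\Exc(\Phi)<\int_\T\lambda_n$, then $u\in H^1$, $u^*u=I$ a.e., and
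\begin{equation}\label{red}
|\nabla u|\le e_\Phi^{1/2}+2\pi\sqrt{nd},\qquad \int_\T g\,\tr(I-u^*Pu)\le\Exc(\Phi).
\end{equation}
Conversely, every $H^1$ field $u$ of partial isometries from $\C^p$ to $H$ equals $u_\Phi$ for a set $\Phi$ with $e_\Phi^{1/2}\le|\nabla u|+2\pi\sqrt{pd}$.
\end{lemma}

\begin{proof}
Formula \eqref{exc} follows from Lemma \ref{fibers}. Let $M_\zo$ be multiplication by $e^{-2\pi ix\cdot\zo}$ on $H$. The Fourier coefficients of the function $M_\zo Z\varphi(\zo)\in H$ are the numbers $\hat\varphi(\zo+k)$. Hence $e_\Phi=|\nabla(M_\zo u_\Phi)|^2$. For a field $u$ of partial isometries on $\C^p$, the quantities $|\nabla(M_\zo u)|$ and $|\nabla u|$ differ by at most $2\pi\sqrt{pd}$. This proves the last assertion. Since $(M_\zo u_\Phi)^\circ=M_\zo u_\Phi^\circ$, Lemma \ref{clip} also gives the first inequality in \eqref{red}.

The rank of $u$ equals $|u|^2$. It is an integer valued $H^1$ function, hence constant. If it were less than $n$, the integrand in \eqref{exc} would be at least $\lambda_n$. So $u^*u=I$. With $Q=uu^*$, and using that $G$ commutes with $P$,
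\[
\tr G(P-Q)=\tr GP(I-Q)-\tr G(I-P)Q\ge(\lambda_n-\lambda_{n+1})(n-\tr PQ).
\]
This gives the second inequality in \eqref{red}.
\end{proof}

\subsection{Solution to Problem \ref{P2}}

The first lemma allows us to recognize a string without looking at the crossings.

\begin{lemma}\label{removal}
Let $S$ be an integer rectifiable $(d-2)$-current of finite mass. If \eqref{string} holds for all closed $\eta$ with compact support in $U$, then $S$ is a string.
\end{lemma}

\begin{proof}
We may assume $W\ne\emptyset$, so that $d\ge3$. The current $T=S-\gamma$ is a flat chain. Testing with exact forms shows that $\partial T$ is supported in $W$.

Consider a point near which $W$ is a $(d-3)$-dimensional manifold. Choose coordinates $(y,z)\in\R^3\times\R^{d-3}$ with $W=\{y=0\}$. By (A1), $\partial T$ is locally a constant $c$ times integration over $W$. Let $\beta=\chi(y)\psi(z)\,dz$, where $\chi$ and $\psi$ have small supports, $\chi=1$ near $0$, and $\int\psi=1$. Then $d\beta$ has compact support in $U$, so $c=T(d\beta)=0$. Thus $\partial T$ is supported in a subanalytic set of dimension at most $d-4$. By (A1) again, $\partial T=0$.

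Now let $\eta$ be any closed $(d-2)$-form. By (A4), some neighborhood of $W$ deformation retracts onto $W$. As $\dim W\le d-3$, we have $\eta=d\beta$ on this neighborhood. Take a cutoff $\chi$ supported there and equal to $1$ near $W$. The form $\eta-d(\chi\beta)$ is closed and has compact support in $U$. Therefore $T(\eta)=T(d(\chi\beta))=0$.
\end{proof}

\begin{lemma}\label{zeros}
If a smooth section of $L$ is transverse to zero and its zero set has finite $\HH^{d-2}$-measure, then the oriented zero set is a string. Moreover, there are a tame string $S_0$ \textup{(}see \textup{(A4))} and a unit section $\sigma_0\in W^{1,1}_{\rm loc}(U)$ of $L$ such that
\begin{equation}\label{PL}
j(\sigma_0)\in L^1(\T),\qquad dj(\sigma_0)=2\pi(S_0-\gamma)\ \text{ on }\T .
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be a transverse section with oriented zero set $S_0$. By \eqref{curv} and Stokes' theorem, $dj(s/|s|)=2\pi(S_0-\gamma)$ in $U$. Lemma \ref{removal} gives the first assertion.

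Take $s=(\bigwedge^nP)\Xi$, where $\Xi$ is a standard complex Gaussian vector in $\bigwedge^nH_0$, and put $\sigma_0=s/|s|$. By Sard's theorem, $s$ is almost surely transverse. Its zero set is semialgebraic in the variables $\cos2\pi\zo_l$, $\sin2\pi\zo_l$, so $S_0$ is tame. We have $|j(\sigma_0)|\le C|\nabla P||\Xi|/|s|$. The expectation of $|\Xi|/|s(\zo)|$ is finite and independent of $\zo$. Hence $j(\sigma_0)\in L^1(\T)$ almost surely. The two sides of the identity in \eqref{PL} then differ by a flat $(d-2)$-chain supported in $W$, which vanishes by (A1).
\end{proof}

\begin{proposition}\label{strings}
Any two strings differ by the boundary of an integral current. The infimum $\LL$ is attained. For every $\delta>0$ there is a tame string of mass at most $\LL+\delta$ whose multiplicity is one almost everywhere.
\end{proposition}

\begin{proof}
For $d=2$, a string is a finite integer combination of points with total multiplicity $\int\gamma$, and the assertions are immediate. Let $d\ge3$.

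Every string $S$ has boundary $\partial S_0$, so it is an integral current. The cycle $S-S_0$ annihilates all closed forms. Since the integral homology of $\T$ has no torsion, this cycle bounds an integral current. Compactness and lower semicontinuity of mass, (A2), give a minimizer $S$.

Let $\kappa>0$. By (A3), $S=Y+X+\partial R$, where $Y$ is polyhedral, $\M(Y)\le\LL+\kappa$ and $\M(X)\le\kappa$. The boundary $\partial X=\partial S_0-\partial Y$ is tame. By (A5), $X$ differs by a boundary from a tame current of mass at most $C\kappa$. We obtain a tame string of mass at most $\LL+C\kappa$.

Write this string as a sum $T_1+\dots+T_q$ of oriented simplices, with repetitions and without cancellation. For a small vector $v_a$, let $Y_a$ be the cylinder swept out by $\partial T_a$ under translation by $tv_a$, $0\le t\le1$. By the homotopy formula, the translate $T_a+v_a$ minus $Y_a$ differs from $T_a$ by a boundary. Also $\M(Y_a)\le|v_a|\M(\partial T_a)$. Making this replacement for each $a$ gives a tame string, with as small an increase in mass as we wish.

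Choose the $v_a$ one after another, and let $K_0$ be the union of the pieces already placed. By Fubini's theorem, almost every $v_a$ has the following three properties. For a.e.\ $x\in T_a$, the point $x+v_a$ is outside $K_0$. For a.e.\ $(x,t)\in\partial T_a\times(0,1)$, the point $x+tv_a$ is outside $K_0\cup(T_a+v_a)$. For a.e.\ $x\in\partial T_a$, the line $x+\R v_a$ meets $\spt\partial T_a$ only at $x$. Indeed, for fixed $x$ and $t$, each condition excludes a null set of vectors. With these choices all overlaps have $\HH^{d-2}$-measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
(1) Write $G=AA^*$, where $A=A_\F(\zo)\in\C^{N\times m}$ has columns $Zf_i(\zo)$. For each $\zo$, the linear map $\F\mapsto A_\F(\zo)$ is onto. The matrices of rank less than $n$ have real codimension $2(m-n+1)(N-n+1)>d$. So for a.e.\ $\F$ we have $\lambda_n>0$ on all of $\T$.

For $k\ge2$, let $\mathcal M_k$ be the set of $A$ for which the $n$-th eigenvalue of $AA^*$ is positive and has multiplicity exactly $k$. Near $A_0\in\mathcal M_k$, choose a smooth orthonormal frame for the spectral subspace of this cluster of eigenvalues. Let $b(A)$ be the traceless part of the $k\times k$ matrix of $AA^*$ in this frame. The variations $(I+tB)A_0$, with $B$ Hermitian and supported on the eigenspace, show that $b$ is a submersion at $A_0$. Thus $\mathcal M_k$, which is locally $b^{-1}(0)$, is a manifold of codimension $k^2-1\ge3$.

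By parametric transversality, $A_\F$ is transverse to every $\mathcal M_k$ for a.e.\ $\F$. Then $\dim W\le d-3$, and near each point of $W$ the corresponding map $b\circ A_\F$ is a submersion. The matrix $b(A_\F(\zo))$ is within distance $g(\zo)$ of a traceless matrix in which the two relevant eigenvalues coincide. The submersion theorem gives $\dist(\zo,W)\le Cg(\zo)$ locally, and compactness makes $C$ uniform.

(2) This follows from the description of strings for $d=2$ given above.

(3) Closed $1$-forms are sums of exact and constant forms. So an integral $1$-current $S$ is a string exactly when it has the prescribed boundary and $(S(d\zo_l))_{l}=\Theta$. By (A2), $S$ splits, with additive mass, into closed curves and $J$ paths joining the $q_a$ to the $p_a$. Let $v_1,\dots,v_J$ be the displacements of the lifted paths, and let $v_0$ be the total displacement of the closed curves. These vectors are admissible and $\sum|v_a|\le\M(S)$. Conversely, admissible vectors define straight segments and a closed geodesic whose sum is a string of mass at most $\sum|v_a|$.
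\end{proof}

\subsection{Solution to Problem \ref{P1}: the lower bound}

A string will appear as the limit of the vortices of a determinant. Scalar estimates applied to the determinant lose a factor $n$. The following planar lemma keeps the whole matrix and avoids this loss.

\begin{lemma}\label{planar}
Let $D\subset\R^2$ be a disc, $\zeta\in C_c^1(D)$ and $\ell=\log(1/r)$. Suppose that $w\in H^1(D,\C^{n\times n})$, $\|w\|\le1$, and
\[
\int_D|\nabla w|^2+r^{-2}\big(1-|\det w|^2\big)\le\ell^4 .
\]
Then, as $r\to0$ and uniformly in $w$,
\[
2\Big|\int_D\zeta\,J(\det w)\Big|\le\frac{1+o(1)}{\ell}\int_D|\zeta||\nabla w|^2+o(1).
\]
\end{lemma}

\begin{proof}
By dilation and mollification we may assume that $w$ is smooth on $\overline D$, with $2\ell^4$ in place of $\ell^4$. Put $v=\det w$. Then $|\nabla v|\le C|\nabla w|$, and every singular value of $w$ is at least $|v|$.

The set $\{|v|\le1-1/\ell\}$ has area at most $Cr^2\ell^5$. By the coarea formula and Cauchy--Schwarz, there is $t\in[1-2/\ell,1-1/\ell]$ such that $\{|v|=t\}$ is a finite union of curves of total length at most $r_0=Cr\ell^6$. Two intersecting discs lie in one disc whose radius is the sum of their radii. Merging in this way, we cover the curves by finitely many disjoint closed discs of total radius $r_0$. The rest of $D$ is connected and has area close to $|D|$. Hence $|v|>t$ there.

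Consider a circle of radius $\rho$ on which $|v|\ge t$ and $v$ has degree $k$. The unitary loop $w^\circ$ has at least the energy of some closed geodesic in its free homotopy class. Such a geodesic has the form $\theta\mapsto U_0e^{i\theta B}$, $0\le\theta\le2\pi$, where $B$ is Hermitian with integer eigenvalues $a_l$ and $\sum a_l=k$. Since $\sum a_l^2\ge|k|$, Lemma \ref{clip} gives
\begin{equation}\label{circle}
\int_{\rm circle}|\nabla w|^2\ge 2\pi t^2|k|/\rho .
\end{equation}

Now expand all discs about their centers by a common factor, merging them whenever they touch, until the total radius is $r_1=\ell^{-5}$. The annuli swept out during the expansion are disjoint. Let $B_a$ be the final discs that meet $\spt\zeta$. For small $r$ they lie in $D$. Let $c_a$ be their centers and let $k_a$ be the degree of $v$ on $\partial B_a$. At every stage, the degrees of the discs inside $B_a$ add up to $k_a$. Integrating \eqref{circle} therefore yields
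\[
\int_{B_a}|\nabla w|^2\ge2\pi t^2|k_a|\log(r_1/r_0)=2\pi(1-o(1))|k_a|\,\ell .
\]
The oscillation of $\zeta$ on $B_a$ is $O(r_1)$. Consequently
\begin{equation}\label{balls}
2\pi\sum_a|k_a||\zeta(c_a)|\le\frac{1+o(1)}{\ell}\int_D|\zeta||\nabla w|^2+o(1).
\end{equation}

Finally let $\tilde v=v/\max(|v|,t)$. We have $|j(\tilde v)-j(v)|\le C(1-|v|^2)|\nabla v|$, and the right side has integral $O(r\ell^4)$. Integration by parts gives $\int\zeta Jv=\int\zeta J\tilde v+o(1)$. The form $J\tilde v$ vanishes outside the discs, $\int_{B_a}J\tilde v=\pi k_a$, and $\int|J\tilde v|\le C\ell^4$. Thus
\[
\int_D\zeta J\tilde v=\pi\sum_ak_a\zeta(c_a)+O(r_1\ell^4).
\]
Together with \eqref{balls}, this proves the lemma.
\end{proof}

\begin{proposition}\label{lower}
Let $r\to0$ along a sequence, and put $\ell=\log(1/r)$. Let $u_r$ be $H^1$ fields of operators $\C^n\to H$ with $\|u_r\|\le1$ and
\[
\int_\T|\nabla u_r|^2+r^{-2}g\,\tr(I-u_r^*Pu_r)\le C\ell .
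\]
Then, along a subsequence, the measures $\ell^{-1}|\nabla u_r|^2d\zo$ converge weakly to a measure $\nu$, and $\nu\ge2\pi\|S\|$ for some string $S$.
\end{proposition}

\begin{proof}
Pass to a subsequence for which $\nu$ exists. Let $s_r$ be the exterior product of the columns of $Pu_r$. It is a section of $L$. On $U$ define
\[
\mu_r=\gamma+\frac1{2\pi}\,dj(s_r).
\]
On a neighborhood of a closed ball $B\subset U$, choose a smooth orthonormal frame $e(\zo):\C^n\to H$ of $E$, and let $\sigma$ be the exterior product of its columns. Put $w_r=e^*u_r$ and $v_r=\det w_r$. Then $s_r=v_r\sigma$, $\|w_r\|\le1$, and
\[
|\nabla w_r|\le|\nabla u_r|+C_B,\qquad 1-|v_r|^2\le\tr(I-w_r^*w_r)=\tr(I-u_r^*Pu_r).
\]
Since $g$ is bounded below on $B$,
\begin{equation}\label{local}
\int_B|\nabla w_r|^2+r^{-2}(1-|v_r|^2)\le C_B\,\ell .
\end{equation}
In particular $|v_r|^2\to1$ in $L^1(B)$. By \eqref{curv}, $\mu_r-Jv_r/\pi\to0$ as distributions in the interior of $B$. By (A6) and a diagonal argument, a subsequence of $\mu_r$ converges in $U$ to an integer rectifiable current $S$ of locally finite mass.

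Take any orthonormal coordinates $(y,z)\in\R^2\times\R^{d-2}$ and a smooth $\zeta$ with compact support in a cylinder $D\times D'\subset B$. Let $I_r(z)$ be the integral over $D\times\{z\}$ of the integrand in \eqref{local}. On the slices with $I_r(z)\le\ell^4$ we apply Lemma \ref{planar}. On the other slices, integration by parts gives
\[
\Big|\int_{D\times\{z\}}\zeta Jv_r\Big|\le CI_r(z)^{1/2}\le CI_r(z)/\ell^2 ,
\]
so their total contribution is $O(1/\ell)$. Integrating in $z$ and passing to the limit, we find
\[
2\pi|S(\zeta\,dz)|\le\int|\zeta|\,d\nu .
\]
Let $\tau$ be the unit simple $(d-2)$-vector orienting $S$, and let $\theta$ be the Radon--Nikodym derivative of $\nu$ with respect to $\|S\|$. The last inequality gives $\theta\ge2\pi|\langle\tau,dz\rangle|$ at $\|S\|$-a.e.\ point. Using a countable dense set of coordinate systems, we get $\theta\ge2\pi$. Hence $\nu\ge2\pi\|S\|$ on $U$.

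It follows that $S$ has finite mass, and we extend it by zero to $\T$. Each $\mu_r-\gamma$ is exact in $U$, so $S-\gamma$ annihilates the closed forms with compact support in $U$. By Lemma \ref{removal}, $S$ is a string.
\end{proof}

\subsection{Solution to Problem \ref{P1}: construction of the generators}

We first show that there is no obstruction for $n-1$ or for $n+1$ generators. The argument is an averaging in the spirit of Hardt and Lin \cite{HL}.

\begin{lemma}\label{random}
For $p=n-1$ and for $p=n+1$, there is an $H^1$ field on $\T$ of partial isometries from $\C^p$ to $H_0$ that have rank $\min(n,p)$ and range contained in $E$ almost everywhere.
\end{lemma}

\begin{proof}
Assume $p\ge1$. Let $\xi:\C^p\to H_0$ be a standard complex Gaussian matrix. For fixed $\zo\in U$, the operator $P(\zo)\xi$ is a standard Gaussian $n\times p$ matrix in an orthonormal basis of the fiber. Let $s(\zo)$ be the least of its $\min(n,p)$ singular values.

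If $p=n-1$, the distance from a column to the span of the other columns is the length of a Gaussian vector in $\C^2$. If $p=n+1$, the same holds for the rows. The least of these distances is at most $Cs(\zo)$, so $\mathbb P(s(\zo)\le t)\le Ct^4$. By H\"older's inequality, $\mathbb E(|\xi|^2/s(\zo)^2)\le C$.

The matrices of deficient rank have real codimension four. Almost surely, therefore, the closed set $W\cup\{s=0\}$ has dimension at most $d-3$. Outside this set $(P\xi)^\circ$ is smooth, and Lemma \ref{clip} gives $|\nabla(P\xi)^\circ|\le|\nabla P||\xi|/s$. By \eqref{gradP} and Fubini's theorem, $(P\xi)^\circ\in H^1(\T)$ almost surely.
\end{proof}

\begin{proposition}\label{upper}
Let $S$ be a tame string of multiplicity one. There is a measurable field of isometries $u:\C^n\to H$ with $uu^*=P$, and for small $r>0$ there are $H^1$ fields of isometries $u^r:\C^n\to H$, such that
\begin{equation}\label{up}
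|\{u^r\ne u\}|\le Cr^2,\qquad\int_\T|\nabla u^r|^2\le\big(2\pi\M(S)+o(1)\big)\log\frac1r .
\end{equation}
If $S=0$, then $u$ itself can be taken in $H^1$.
\end{proposition}

\begin{proof}
Let $K=\spt S\cup W$ and $\rho=\dist(\cdot,K)$. By (A4), $|\{\rho\le t\}|\le Ct^2$.

\emph{Step 1: a potential.} By \eqref{string}, the $2$-form $S-\gamma$ is closed and has mean zero. Let $\mathcal G$ be the Green operator of the Hodge Laplacian on $\T$, and set
\[
A=A_S-A_\gamma,\qquad A_S=2\pi\,d^*\mathcal GS,\qquad A_\gamma=2\pi\,d^*\mathcal G\gamma .
\]
Then $dA=2\pi(S-\gamma)$. The kernel of $d^*\mathcal G$ is $O(|\zo|^{1-d})$, and near the origin it differs from the Euclidean kernel by a smooth function. By (A4) and \eqref{gradP}, a ball $B_t$ centered at $\zo$ satisfies
\[
\|S\|(B_t)\le Ct^{d-2},\qquad\int_{B_t}|\gamma|\le C\min\big(t^{d-2},\ t^d\dist(\zo,W)^{-2}\big).
\]
Summing over dyadic shells, we obtain
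\begin{equation}\label{Abound}
|A_S|\le C/\rho,\qquad|A_\gamma|\le C\dist(\cdot,W)^{-1}.
\end{equation}
In particular $A\in L^1$ and $A_\gamma\in L^2$.

\emph{Step 2: its energy.} We claim that
\begin{equation}\label{Aenergy}
\int_{\{\rho>r\}}|A_S|^2\le\big(2\pi\M(S)+o(1)\big)\log\frac1r .
\end{equation}
Choose a compact subanalytic set $K'\subset K$ that contains $W$ and has dimension at most $d-3$, such that outside $K'$ the current $S$ is a smooth oriented submanifold of multiplicity one. Fix $\delta>0$. The $\delta$-neighborhood of $K'$ is covered by $C\delta^{3-d}$ balls of radius $2\delta$ centered on $K'$. By (A4) and \eqref{Abound}, each ball contributes at most $C\delta^{d-2}\log(1/r)$ to \eqref{Aenergy}. Their total contribution is at most $C\delta\log(1/r)$.

Outside this neighborhood, $\rho|A_S|\to1$ uniformly as $\rho\to0$. To see this, rescale by $1/\rho$ about the nearest point of $K$. The rescaled surfaces converge smoothly on compact sets to a $(d-2)$-plane. The part at rescaled distance greater than $b$ contributes $O(1/b)$ to the rescaled potential. The Euclidean potential of the plane is the differential of the angle around it, which has modulus $1$ at distance $1$.

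Integration in tubular coordinates now bounds the contribution of this region by $(2\pi\M(S)+o(1))\log(1/r)$. Since $\delta$ is arbitrary, \eqref{Aenergy} follows.

\emph{Step 3: a section of $L$.} Let $\sigma_0$ and $S_0$ be as in Lemma \ref{zeros}. By Proposition \ref{strings}, $S-S_0=dR$ for an integral $(d-1)$-current $R$, viewed as a $1$-form with measure coefficients. The form $A-j(\sigma_0)-2\pi R$ is closed. Hence it equals $d\theta+h$, with $h$ a constant form and $\theta\in BV(\T)$.

The singular part of $d\theta$ consists only of jumps by integer multiples of $2\pi$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, we have $e^{i\theta}\in W^{1,1}(\T)$ and $j(e^{i\theta})=A-j(\sigma_0)-h$. So $\sigma=e^{i\theta}\sigma_0$ is a unit section of $L$ with $j(\sigma)=A-h$. The component of $\nabla\sigma$ along $L$ has modulus $|j(\sigma)|$. The component orthogonal to $L$ is bounded by $C|\nabla P|$, as one sees by differentiating $\sigma=(\bigwedge^nP)\sigma$.

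\emph{Step 4: the frames.} Let $u_1,\dots,u_{n-1}$ be the orthonormal $H^1$ sections of $E$ given by Lemma \ref{random}. Let $u_n$ be the unit section of $E$ that is orthogonal to them and satisfies $u_1\wedge\dots\wedge u_n=\sigma$. It is the contraction of $\sigma$ with $u_1\wedge\dots\wedge u_{n-1}$, and this contraction has norm one. Therefore
\[
|\nabla u_n|\le|\nabla\sigma|+C\sum_{l<n}|\nabla u_l|\le|A_S|+\Upsilon,\qquad\Upsilon\in L^2(\T).
\]
Set $u=(u_1,\dots,u_n)$. If $S=0$, then $u\in H^1$.

Fix a unit vector $e_0\in H$ orthogonal to $H_0$. Let $\alpha$ be the piecewise linear function of $\rho$ that equals $\pi/2$ for $\rho\le r$ and $0$ for $\rho\ge2r$. Define
\[
u^r=\big(u_1,\dots,u_{n-1},\ (\cos\alpha)\,u_n+(\sin\alpha)\,e_0\big).
\]
These columns are orthonormal, and $u^r=u$ where $\rho\ge2r$. The gradient of the last column is bounded by $|\nabla\alpha|+\mathbf 1_{\{\rho>r\}}|\nabla u_n|$, and $\int|\nabla\alpha|^2\le C$. Now \eqref{up} follows from \eqref{Aenergy}.
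\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A string of mass $\LL$ exists by Proposition \ref{strings}. Given $\delta>0$, take a tame string of multiplicity one and mass at most $\LL+\delta$. The fields $u^r$ of Proposition \ref{upper} define sets $\Phi^r$ with orthonormal translates. By \eqref{exc}, \eqref{up} and Lemma \ref{reduction},
\[
\Exc(\Phi^r)\le Cr^2,\qquad4\pi^2\Omega(\Phi^r)\le\big(2\pi(\LL+\delta)+o(1)\big)\log\frac1r .
\]
Choosing $r=(\eps/C)^{1/2}$ and then letting $\delta\to0$, we obtain
\[
\limsup_{\eps\to0}\frac{\Omega_*(\eps)}{\log(1/\eps)}\le\frac{\LL}{4\pi}.
\]

For the reverse inequality, let $\eps_j\to0$, and let $\Phi_j$ be stable with $\Exc(\Phi_j)\le\eps_j$ and $\Omega(\Phi_j)\le C\log(1/\eps_j)$. By \eqref{red}, Proposition \ref{lower} applies to $u_{\Phi_j}^\circ$ with $r=\eps_j^{1/2}$. The first inequality in \eqref{red} then shows that, along a subsequence, $e_{\Phi_j}\,d\zo/\log(1/\eps_j)$ converges weakly to a measure $\nu'\ge\pi\|S\|$, with $S$ a string. Along this subsequence,
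\[
\lim_j\frac{4\pi^2\Omega(\Phi_j)}{\log(1/\eps_j)}=\nu'(\T)\ge\pi\M(S)\ge\pi\LL .
\]
This proves (1). Under the hypothesis of (2), both inequalities are equalities. Hence $\M(S)=\LL$ and $\nu'=\pi\|S\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For a field $u$ with Fourier coefficients $c_k$, put
\[
N_R(u)^2=\sum_k\min(|k|,R)^2|c_k|^2,\qquad D_R(u)=\sum_k\big(1-e^{-|k|^2/R^2}\big)|c_k|^2 .
\]
Then $R^2D_R(u)\le N_R(u)^2$. By the definition of the Zak transform, $N_R(u_\Phi)=\Omega_R(\Phi)^{1/2}+O(1)$ as $R\to\infty$.

(1) Let $u=u_\Phi^\circ$. Since $\Phi$ generates $V$, we have $uu^*=P$ and $u^*u=I$. Let $p_R\ge0$ be the heat kernel on $\T$ with Fourier coefficients $e^{-|k|^2/R^2}$. Then
\[
D_R(u)=\frac12\iint p_R(h)\,|u(\zo+h)-u(\zo)|^2\,d\zo\,dh ,
\]
so $D_R(u)\le D_R(u_\Phi)$ by Lemma \ref{clip}. The field $\tilde u=p_R*u$ satisfies $\|\tilde u\|\le1$. Since $te^{-2t}\le1-e^{-t}$ for $t\ge0$,
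\[
\int_\T|\nabla\tilde u|^2\le4\pi^2R^2D_R(u)\le4\pi^2N_R(u_\Phi)^2 .
\]
Using $Pu=u$, we also have
\[
\tr(I-\tilde u^*P\tilde u)=|u|^2-|P\tilde u|^2\le2\operatorname{Re}\langle u,u-\tilde u\rangle ,
\]
and the right side has integral $2D_R(u)\le2R^{-2}N_R(u_\Phi)^2$. If the lower limit in (1) is finite, apply Proposition \ref{lower} to $\tilde u$ with $r=1/R$, along a sequence that attains this lower limit. We get $4\pi^2\liminf\Omega_R(\Phi)/\log R\ge2\pi\LL$.

(2) Apply Proposition \ref{upper} to a tame string of multiplicity one and mass at most $\LL+2\pi\delta$. The field $u$ defines generators $\Phi$ of $V$ with orthonormal translates. With $r=1/R$,
\[
N_R(u)\le\frac1{2\pi}\|\nabla u^r\|_{L^2}+R\,\|u-u^r\|_{L^2}\le\frac1{2\pi}\|\nabla u^r\|_{L^2}+C ,
\]
and the claim follows from \eqref{up}.

(3) If $\LL>0$, then (1) excludes finite spread. If $\LL=0$, then $S=0$ is a string, because the infimum is attained. The last assertion of Proposition \ref{upper} and Lemma \ref{reduction} then give orthonormal generators with finite spread.

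(4) Combine Lemma \ref{random} for $p=n+1$ with Lemmas \ref{fibers} and \ref{reduction}.
\end{proof}

\section*{Appendix}

We state here the results on currents, subanalytic sets and Jacobians that were used above. Those proved in $\R^d$ are applied on $\T$ by working locally, by lifting to a generic fundamental cube, or by using periodic grids.

\subsection*{Currents}
\begin{itemize}
\item[(A1)] Integrable forms, rectifiable currents of finite mass, and their boundaries are flat chains. A flat $k$-chain whose support is $\HH^k$-null vanishes. A flat $k$-chain without boundary that is locally supported in a connected oriented $k$-dimensional submanifold is there a constant multiple of that submanifold \cite[4.1.18, 4.1.20, 4.1.31]{Fe}.
\item[(A2)] Integral currents in $\T$ with bounded mass and boundary mass form a weakly compact set, and mass is lower semicontinuous. Integral currents compute the integral homology of $\T$. An integral $1$-current is a sum of Lipschitz paths and closed curves, with additive mass and boundary mass \cite[4.2.17, 4.2.25, 4.4.1]{Fe}.
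\item[(A3)] For an integral current $S$ and $\kappa>0$, there are integral currents $X,R$ and an integral polyhedral chain $Y$ with $S=Y+X+\partial R$, $\M(Y)\le\M(S)+\kappa$ and $\M(X)\le\kappa$ \cite[4.2.21]{Fe}.
\end{itemize}

\subsection*{Subanalytic sets}
\begin{itemize}
\item[(A4)] Finitely many subanalytic subsets of $\T$ admit a common subanalytic triangulation. We call a $k$-current \emph{tame} if it is a finite integer combination of oriented $k$-simplices of such a triangulation. Tame currents are integral. They are preserved by sums, by boundaries and by subanalytic Lipschitz maps \cite{Ha}.

A compact subanalytic set $K$ of dimension at most $k$ is a smooth $k$-dimensional submanifold outside a compact subanalytic set of dimension less than $k$. For every ball $B_t$ and $0<s\le t$, the set $K\cap B_t$ can be covered by $C_K(t/s)^k$ balls of radius $s$ \cite[Chapter 5]{YC}.
\item[(A5)] For a cubical grid of mesh $h$, the deformation theorem \cite[4.2.9]{Fe} writes an integral $k$-current as $X=X'+Q+\partial R$, with $X'$ polyhedral and
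\[
\M(X')+\M(Q)\le C_d\big(\M(X)+h\,\M(\partial X)\big).
\]
This holds for a set of translates of the grid of positive measure. The current $Q$ is swept out by $\partial X$ under piecewise semialgebraic homotopies, which are locally Lipschitz outside a polyhedron of dimension $d-k$. If $\partial X$ is tame, its support misses this polyhedron for almost every translate, and then $Q$ is tame by (A4).
\end{itemize}

\subsection*{Jacobians}
\begin{itemize}
\item[(A6)] Let $B\subset\R^d$ be an open ball, let $r\to0$ along a sequence, and let $v_r\in H^1(B,\C)$ satisfy
\[
\int_B|\nabla v_r|^2+r^{-2}(1-|v_r|^2)^2\le C\log(1/r).
\]
Then a subsequence of $Jv_r/\pi$ converges, in the sense of distributions, to an integer rectifiable $(d-2)$-current of finite mass in $B$ \cite{JS,ABO2}.
\end{itemize}

\end{document}
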